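# Chiral-glass ordering of the three-dimensional Heisenberg spin glass with a weak long-range exchange in magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional $\pm J$ Heisenberg spin glass in a uniform field is considered with an additional isotropic Gaussian exchange decaying as $r^{-\sigma}$, $3/2<\sigma<3$. It is proved that, however weak this exchange is, a chiral-glass transition occurs at a nonzero temperature in every field. At low enough temperature the transverse spin components are shown to order as well. The proof rests on a freezing inequality that needs no gauge symmetry. Consequences for the phase diagram are discussed.

---

Whether a spin glass (SG) can order in a magnetic field is a long-standing question. Heisenberg-like alloys show a freezing line that is robust against strong fields [1], and the infinite-range Heisenberg model has such a line [2]. In three dimensions (3D), the theoretical evidence has been numerical.

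Following the chirality scenario [3], Kawamura and Imagawa [4] observed that a uniform field leaves a spin-reflection symmetry intact. From simulations of the nearest-neighbor $\pm J$ model with linear sizes $L\le16$ and fields $H\le5J$, they concluded that this symmetry breaks at a chiral-glass transition, while the transverse spins stay disordered just below it. Later simulations in zero field disagree on whether spin and chirality order together, both for this class of models [5] and for chains with power-law exchange [6]. To my knowledge, the existence of chiral-glass order has not been proved in either setting.

There has recently been rigorous progress for Ising spins. Franz, Parisi and Ricci-Tersenghi [7] proved order and replica-symmetry breaking (RSB) for power-law chains in zero or Gaussian random field. They also report an independent proof of zero-field order in general dimension. A key tool in this development is that Gaussian disorder remains log-concave when conditioned on a sampled configuration [7–9]. The conditioning is then removed by a gauge transformation, which maps any configuration to any other. Isotropically coupled Heisenberg spins have no such transformation, and a uniform field destroys it even for Ising spins.

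The purpose of this Letter is to prove the in-field chiral-glass transition for the model of Ref. [4] supplemented by an arbitrarily weak power-law exchange. The added term is bilinear, isotropic and of summable variance. The result covers all sizes and all fields. The strictly nearest-neighbor model is not covered.

The Hamiltonian, for unit vectors $\vec S_i$ on a periodic simple cubic lattice with $N=L^3$ sites and $L\ge6$, is
$$
\mathcal H=-\sum_{i<j}J_{ij}\,\vec S_i\cdot\vec S_j-H\sum_iS_i^z,\qquad J_{ij}=J^0_{ij}+\lambda\,g_{ij}\,r_{ij}^{-\sigma}. \tag{1}
$$
Here $J^0_{ij}=\pm J$ with equal probability for nearest neighbors, and $J^0_{ij}=0$ otherwise. The $g_{ij}$ are standard Gaussians, all couplings are independent, and $r_{ij}$ is the periodic distance. Thermal and sample averages are written $\langle\cdots\rangle$ and $[\cdots]$, and $\beta=1/T$. As in Ref. [4], the chirality is $\chi_{i\mu}=\vec S_{i-\hat e_\mu}\cdot\vec S_i\times\vec S_{i+\hat e_\mu}$. The chiral and transverse overlaps of two replicas are
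$$
q_\chi=\frac1{3N}\sum_{i\mu}\chi^{(1)}_{i\mu}\chi^{(2)}_{i\mu},\qquad q_T^2=\sum_{\mu,\nu=x,y}\Big(\frac1N\sum_iS^{(1)}_{i\mu}S^{(2)}_{i\nu}\Big)^2 .
$$
By symmetry $\langle\chi_{i\mu}\rangle=\langle S_i^x\rangle=\langle S_i^y\rangle=0$, so neither overlap is induced by the field. Below, $K$ denotes positive constants that depend at most on $\sigma$.

**Theorem 1.** *Let $3/2<\sigma<3$, $\lambda>0$, $J\ge0$ and $H\in\mathbb R$. Put $\kappa_0=\exp\{-K(1+(J^2+H^2)/\lambda^2)\}$.*

*(a) For $T\le\lambda$ and every $L$,*
$$
[\langle q_\chi^2\rangle]\ge\kappa_0^2-K(T/\lambda)^{1/50},\qquad [\langle q_T^2\rangle]\ge\kappa_0^2/81-K(T/\lambda)^{1/100}.
$$

*(b) For $T\le\lambda$, the weight of $|q_\chi|\le\kappa_0/4$ in the sample-averaged overlap distribution has upper limit at most $K\kappa_0^{-2}(T/\lambda)^{1/50}$ as $L\to\infty$.*

*(c) For $T\ge K(J+\lambda)$, both $[\langle q_\chi^2\rangle]$ and $[\langle q_T^2\rangle]$ are at most $K/N$.*

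Define $T_{\rm CG}(H)$ as the supremum of the temperatures at which $\liminf_L[\langle q_\chi^2\rangle]>0$. Then $0<T_{\rm CG}(H)<\infty$ for every $H$. The main ingredient is the following freezing inequality.

**Theorem 2.** *Let $3/2<\sigma\le3$. Replace the $J^0$ and field terms of (1) by any continuous function of the spins that is independent of the $g_{ij}$. Then*
$$
\Delta\equiv\frac1{N^2}\sum_{i,j}\big[\langle(\vec S_i\cdot\vec S_j)^2\rangle-\langle\vec S_i\cdot\vec S_j\rangle^2\big]\le K\Big(\frac T\lambda\Big)^{1/50}\sum_{1\le m\le\log_2L}2^{-(3-\sigma)m/50}. \tag{2}
$$

The idea is that the exchange inside a block amplifies a weak random field into a much stronger one. Repeating this from large blocks to small ones gives a field strong enough to pin single spins. We first prove the amplification step and deduce (2). We then show that the frozen structure is noncoplanar, and obtain Theorem 1.

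Let $\Omega$ be a finite set of spin configurations $\omega$, and let $W$ be a set of sites. Let $s=s(\omega)$ be the $|W|\times3$ matrix with rows $\vec S_i/\sqrt{|W|}$, $i\in W$. For matrices write $w\cdot w'={\rm Tr}\,w^{\mathsf T}w'$ and $|w|^2=w\cdot w$, so that $|s|=1$. Put
$$
Q(\omega,\omega')=s(\omega)^{\mathsf T}s(\omega'),\qquad q={\rm Tr}\,Q .
$$
The kernel $q$ is the covariance of an isotropic random field on $W$. Up to an irrelevant constant, $|Q|^2$ is the covariance of an exchange with variance $2/|W|^2$ per pair.

For $\phi\in\mathbb R^\Omega$ and a centered Gaussian vector $G\in\mathbb R^\Omega$ of covariance $C$, set
$$
F(\phi,C)=\mathbb E\ln\sum_\omega e^{\phi(\omega)+G(\omega)} .
$$
Superscripts will indicate the replicas at which a kernel is evaluated. Along a path of covariances, Gaussian integration by parts gives
$$
\dot F=\tfrac12\mathbb E\langle\dot C^{11}-\dot C^{12}\rangle. \tag{3}
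$$
For any covariance $D$, the function $F(\phi,C+fD)$ is convex in $\sqrt f$. Hence
$$
F(\phi,C+(f+\tau)D)-F(\phi,C+fD)\ge\big(\sqrt{f^2+f\tau}-f\big)\,\mathbb E\langle D^{11}-D^{12}\rangle_{\phi,C+fD}. \tag{4}
$$

**Lemma 1.** *Let $t\ge2^{25}$ and $\varepsilon=t^{-1/50}$. Suppose that $\mathbb E\langle1-q\rangle_{\phi,C+fq}\le\delta$ for all $\phi$ and all $f\ge2\varepsilon t$. Then, for all $\phi$ and all $f,\tau\ge0$,*
$$
F(\phi,C+t|Q|^2+(f+\tau)q)-F(\phi,C+t|Q|^2+fq)\le\tfrac12\delta\tau+K\varepsilon^2t. \tag{5}
$$

The proof uses Guerra's interpolation [10], with a path chosen adaptively as in Ref. [11]. The weak auxiliary cascade and the conditional log-concavity are taken from Ref. [8] and the works credited there. There are two new points. The trial overlap depends on the configuration, so the conditioning never has to be removed. It is also shifted by $\varepsilon$, which creates a random field of variance $2\varepsilon t$ at a cost of only $K\varepsilon^2t$.

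*Proof.* (i) We first set up the cascade. Let $p=\lfloor t^{1/25}\rfloor$, $k=p^8$ and $x_l=l/k$. For $0\le l<k$ take independent Gaussian vectors
$$
G_l(\omega)=k\,z_l\cdot s(\omega)+G'_l(\omega).
$$
Here $z_l$ is a standard Gaussian matrix, and $G'_l$ is independent of it and centered, with arbitrary covariance $C_l$. Define convex functions on $\mathbb R^\Omega$ by
$$
U_{k-1}(y)=\ln\sum_\omega e^{y(\omega)},\qquad U_{l-1}(y)=x_l^{-1}\ln\mathbb E\,e^{x_lU_l(y+G_l)} .
$$
Put $\tilde F=\mathbb E\,U_0(\phi+G_0)$ and $y_l=\phi+G_0+\dots+G_l$.

Draw the Gaussians level by level, reweighting level $l\ge1$ by $e^{x_l(U_l(y_l)-U_{l-1}(y_{l-1}))}$. Finally draw $\omega$ with probability proportional to $e^{y_{k-1}(\omega)}$. Relative to the Gaussian measure, the joint density is
$$
\exp\Big\{y_{k-1}(\omega)-\frac1k\sum_lU_l(y_l)\Big\}. \tag{6}
$$
For the rest of the proof, $\mathbb E$ refers to this law. Let $\mathbb E_l$ and ${\rm Cov}_l$ be conditional on the Gaussians of levels $0,\dots,l$. Let $\pi_l$ be the corresponding conditional law of $\omega$, and $\langle\cdots\rangle_l$ the average over independent replicas from $\pi_l$.

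Differentiating the recursion gives $\nabla U_l=\pi_l$ and
$$
\nabla^2U_{l-1}=\mathbb E_{l-1}\nabla^2U_l+x_l\,{\rm Cov}_{l-1}(\pi_l). \tag{7}
$$
By downward induction, $\nabla^2U_l+x_l\pi_l\pi_l^{\mathsf T}={\rm diag}\,\pi_l-k^{-1}\sum_{i\ge l}\mathbb E_l\pi_i\pi_i^{\mathsf T}$. The analogue of (3) is therefore
$$
\dot{\tilde F}=\mathbb E\dot\phi(\omega)+\frac12\sum_l\mathbb E\Big\{\dot C_l(\omega,\omega)-\frac1k\sum_{i\ge l}\langle\dot C_l^{12}\rangle_i\Big\}. \tag{8}
$$
The same formula applies when the fields $kz_l\cdot s$ are switched on. Since $0\le\langle q\rangle_i\le1$, these fields raise $\tilde F$ by an amount between $0$ and $k^3/2\le\varepsilon^2t/2$.

(ii) Next we show that conditional fluctuations of $s$ are small in every direction. Let $m_l=\mathbb E_ls$ and $\Gamma_l={\rm Cov}_l(s)$. Let $B_l$ be the Hessian of $v\mapsto U_l(y_l+v\cdot s)$ at $v=0$. Compare (7) with $\Gamma_{l-1}=\mathbb E_{l-1}\Gamma_l+{\rm Cov}_{l-1}(m_l)$. Starting from $B_{k-1}=\Gamma_{k-1}$, we get
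$$
x_{l+1}\Gamma_l\le B_l\le\Gamma_l .
$$

In the integral defining $U_{l-1}(y+v\cdot s)$, shift $z_l$ by $-v/k$. All dependence on $v$ is then in the factor $\exp(z_l\cdot v/k-|v|^2/2k^2)$. Differentiating $U_{l-1}$ twice, and $m_{l-1}=\mathbb E_{l-1}m_l$ once, gives
$$
{\rm Cov}_{l-1}(z_l)=1+k^2x_lB_{l-1},\qquad {\rm Cov}_{l-1}(m_l,z_l)=kB_{l-1}.
$$
Positivity of the joint covariance implies ${\rm Cov}_{l-1}(m_l)\ge k^2B_{l-1}^2(1+k^2x_lB_{l-1})^{-1}$. Keep only the largest eigenvalue in the trace. With $\|\cdot\|$ the operator norm,
$$
\mathbb E|m_l-m_{l-1}|^2\ge\frac{\mathbb E\|B_{l-1}\|}{x_l}-\frac1{(kx_l)^2}\ge\mathbb E\|\Gamma_{l-1}\|-\frac1{l^2}.
$$
The left sides sum to at most 1, because $m_l$ is a martingale in the unit ball. Also $\|\Gamma_{k-1}\|\le1$. Thus
$$
\sum_l\mathbb E\|\Gamma_l\|\le4. \tag{9}
$$
We shall combine this with the elementary bound
$$
\mathbb E_l|w^{\mathsf T}(s-m_l)|^2\le3\|\Gamma_l\|, \tag{10}
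$$
valid when $|w|\le1$ and $w$ is conditionally independent of $s$ at level $l$.

(iii) We now show that the matrices $M_l=m_l^{\mathsf T}m_l$, averaged over windows of levels, are nearly functions of $\omega$ alone. Let $b=p^7$, and for $1\le j\le p$ put
$$
\bar M_j=\frac1b\sum_{(j-1)b\le l<jb}M_l,\qquad P_j(\omega)=\mathbb E(\bar M_j\mid\omega).
$$
Set $\bar M_0=P_0=0$.

Condition on $\omega$, and fix $w=w(\omega)$ with $|w|\le1$. By (6), the underlying standard Gaussians now have a density equal to the Gaussian one times a log-concave function. For such a density, the Brascamp–Lieb inequality [12] bounds the variance of a linear form by its Gaussian value. So ${\rm Var}(w\cdot z_l\mid\omega)\le1$.

The derivative of the log-density with respect to $z_l$ in the direction $w$ is
$$
\xi=k\,w\cdot s-w\cdot z_l-Y_l,\qquad Y_l=\sum_{i\ge l}w\cdot m_i .
$$
Integration by parts gives $\mathbb E(\xi\mid\omega)=0$ and
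$$
\mathbb E(\xi^2\mid\omega)=|w|^2+k\sum_{i\ge l}\mathbb E(w\cdot B_iw\mid\omega).
$$
By (9), $\mathbb E\,{\rm Var}(Y_l\mid\omega)\le2+2(1+4k)\le12k$. The window average of $w\cdot m_l$ is $(Y_{(j-1)b}-Y_{jb})/b$, with $Y_k=0$. Its mean conditional variance is thus at most $48k/b^2=48p^{-6}$.

Each entry of $s^{\mathsf T}m_l$ has the form $w(\omega)\cdot m_l$. By (9) and (10), the window averages of $s^{\mathsf T}m_l$ and $M_l$ differ by at most $12/b$ in mean square. Hence
$$
\mathbb E|\bar M_j-P_j(\omega)|^2\le Kp^{-6}. \tag{11}
$$

(iv) From the $P_j$ we build a trial overlap. With $(\cdot)_+$ the positive part of a symmetric matrix, define
$$
A_0=\sqrt\varepsilon\,1,\qquad A_j(\omega)=\big(P_j(\omega)-P_{j-1}(\omega)\big)_+^{1/2}\quad(1\le j<p),
$$
$$
\Pi_l(\omega,\omega')=\sum_{0\le j\le l/b}A_j(\omega)A_j(\omega').
$$
Let $\mathbf A_l$ be the block row $(A_0,\dots,A_{\lfloor l/b\rfloor})$. Then
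$$
\Theta_l\equiv|\Pi_l^{11}|^2+|\Pi_l^{22}|^2-2|\Pi_l^{12}|^2=\big|(\mathbf A_l^{\mathsf T}\mathbf A_l)(\omega^1)-(\mathbf A_l^{\mathsf T}\mathbf A_l)(\omega^2)\big|^2\ge0 .
$$
We claim that
$$
\mathcal E\equiv\frac1k\sum_l\mathbb E\big\langle|Q^{12}-\Pi_l^{12}|^2+\tfrac12\Theta_l\big\rangle_l\le K\varepsilon^2. \tag{12}
$$

To see this, put $d_l=m_{l+b}-m_l$, so that $M_{l+b}-M_l=d_l^{\mathsf T}d_l+m_l^{\mathsf T}d_l+d_l^{\mathsf T}m_l$. By (10) and Jensen's inequality, $\mathbb E|m_l^{\mathsf T}d_l|^2\le3\mathbb E\|\Gamma_l\|$. The negative part of $\bar M_j-\bar M_{j-1}$ therefore has mean square at most $K/b$.

Let $R_j=(\bar M_j-\bar M_{j-1})_+^{1/2}$. Taking the positive part is a contraction for $|\cdot|$. Also, $|X^{1/2}-X'^{1/2}|^2\le\sqrt3\,|X-X'|$ for positive semidefinite $3\times3$ matrices [13]. So (11) gives
$$
\mathbb E|A_j(\omega)-R_j|^2\le Kp^{-3},\qquad\text{while}\qquad |A_j|^2,\ |R_j|^2\le2 .
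$$

Now let $jb\le l<(j+1)b$. The matrices $R_1,\dots,R_j$ are fixed by levels below $l$, and each replica from $\pi_l$ has the same joint law with them as $\omega$ has. The triangle inequality in mean square, applied to fewer than $p$ terms, yields
$$
\mathbb E\langle|\Pi_l^{12}-\varepsilon1-\bar M_j|^2\rangle_l\le Kp^2(p^{-3}+b^{-1})\le K/p .
$$
Since $|\mathbf A_l|^2\le Kp$, we also have
$$
\mathbb E\langle\Theta_l\rangle_l\le Kp\sum_{i\le j}\mathbb E\langle|A_i(\omega^1)-A_i(\omega^2)|^2\rangle_l\le K/p .
$$

It remains to compare $Q^{12}$ with $\bar M_j$. By (10), $\mathbb E\langle|Q^{12}-M_l|^2\rangle_l\le12\,\mathbb E\|\Gamma_l\|$, whose average over $l$ is at most $48/k$. For $j\ge1$, the martingale property gives
$$
\mathbb E|M_l-\bar M_j|^2\le4\,\mathbb E\big(|m_{(j+1)b-1}|^2-|m_{(j-1)b}|^2\big).
$$
These bounds sum over $j$ to at most 8, and for $j=0$ the left side is at most 1. The average over $l$ is thus at most $9/p$. Since $1/p\le2\varepsilon^2$ and $|\varepsilon1|^2=3\varepsilon^2$, (12) follows. It holds for every $\phi$ and all $C_l$.

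(v) Finally we interpolate. For $0\le u\le t$ take
$$
C_0=C+fq+(t-u)|Q|^2+V_0(u),\qquad C_{jb}=V_j(u)\quad(1\le j<p),
$$
and let all other $C_l$ vanish. Starting from $V_j=0$ and the given $\phi$, solve
$$
\dot V_j(\omega,\omega')=2\,\big(s(\omega)A_j(\omega)\big)\cdot\big(s(\omega')A_j(\omega')\big),
$$
$$
\dot\phi(\omega)=\Big\{\tfrac12|Q|^2-Q\cdot\Pi_{k-1}+\frac1{2k}\sum_l|\Pi_l|^2\Big\}(\omega,\omega),
$$
where the $A_j$ are computed from the current parameters. This is a finite system with a bounded continuous right side, so Peano's theorem gives a solution. Each $\dot V_j$ is a Gram kernel, so the $V_j$ remain covariances.

We have $\dot V_j=2Q\cdot(A_j(\omega)A_j(\omega'))$. Substituting in (8) gives $\dot{\tilde F}=\mathcal E/2\le K\varepsilon^2$.

Let $\tilde F_\tau(u)$ be obtained by adding $\tau q$ to $C_0$ along the *same* path $V_j(u),\phi(u)$. Its derivative is again $\mathcal E/2$, now averaged in the perturbed system, and is therefore nonnegative. Consequently
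$$
\tilde F_\tau(0)-\tilde F(0)\le\tilde F_\tau(t)-\tilde F(t)+K\varepsilon^2t. \tag{13}
$$
By (i), the left side differs from the left side of (5) by at most $\varepsilon^2t/2$.

At $u=t$, the vector $G_0$ has covariance $C+(f+2\varepsilon t+k^2)q$. The Ruelle-cascade representation of the recursion [14] states that
$$
U_0(y)=\mathbb E'\ln\sum_\alpha v_\alpha\sum_\omega\exp\Big\{y(\omega)+\sum_{l\ge1}G_l^{\alpha_1\dots\alpha_l}(\omega)\Big\}.
$$
Here $v_\alpha$ are cascade weights with parameters $x_1,\dots,x_{k-1}$, the $G_l^{\alpha_1\dots\alpha_l}$ are independent copies of the untilted $G_l$, and $\mathbb E'$ averages over both. Summing over $\alpha$ merely adds to $\phi$ a random function independent of $G_0$. The hypothesis of the lemma holds for every $\phi$, so (3) gives $\tilde F_\tau(t)-\tilde F(t)\le\delta\tau/2$. With (13), this proves (5). ∎

*Proof of Theorem 2.* We extract a hierarchical model from the exchange, in the spirit of Dyson [15] and Ref. [7]. Let $n=\lfloor\log_2L\rfloor$, and call the whole lattice the box of level $n$. Split each box of level $m\ge1$ into eight boxes of level $m-1$ by halving its sides as evenly as possible. Sides at level $m$ lie between $2^m$ and $2^{m+1}$, and each child has at least $1/27$ of its parent's volume.

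Give each box $W$ of level $m\ge1$ an independent exchange of covariance $t_m|Q_W|^2$, where
$$
t_m=2^{-14}\beta^2\lambda^2\,2^{(6-2\sigma)m}.
$$
A pair whose smallest common box has level $m$ has $r_{ij}\le2^{m+2}$. The total variance it receives is at most
$$
\sum_{m'\ge m}2t_{m'}64^{-m'}\le2^{-12}\beta^2\lambda^22^{-2\sigma m}\le\beta^2\lambda^2r_{ij}^{-2\sigma}.
$$
So $-\beta\mathcal H$ is, in law, this hierarchical exchange plus an independent remainder. We condition on the remainder and regard it as a reference measure on configurations. By weak approximation and bounded convergence, it suffices to treat measures $e^\phi$ on finite sets $\Omega$, uniformly in $\phi$ and $\Omega$. We may assume $t_1\ge2^{25}$, since otherwise (2) follows from $\Delta\le1$.

Put $\varepsilon_m=t_m^{-1/50}$ and $f_m=2\varepsilon_mt_m/27$ for $m\ge1$, and $f_0=f_1$. The $f_m$ are nondecreasing. Let $C_W$ be the total hierarchical covariance of $W$ and its descendants. We show by induction that, for $W$ of level $m$,
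$$
\mathbb E\langle1-q_W\rangle_{\phi,\,C_W+fq_W}\le\delta_m\equiv\sqrt{24/f_0}+K\sum_{m'=1}^m\sqrt{\varepsilon_{m'}}\qquad\text{for all }\phi\text{ and }f\ge f_m. \tag{14}
$$

At level 0 we have $C_W=0$, and the field is $\sqrt f\,z\cdot s$, where $z$ has at most 24 components. Integration by parts gives $\sqrt f\,\mathbb E\langle1-q_W\rangle=\mathbb E\langle z\cdot s\rangle\le\sqrt{24}$.

At level $m\ge1$, write $C_W=C+t_m|Q_W|^2$, where $C$ is the sum of $C_{W'}$ over the children $W'$. Note that $q_W=\sum_{W'}(|W'|/|W|)\,q_{W'}$. A field $fq_W$ with $f\ge2\varepsilon_mt_m$ thus gives each child a field of strength at least $f_m\ge f_{m-1}$. Apply (14) to one child at a time, absorbing the Gaussians of the others into $\phi$. This verifies the hypothesis of Lemma 1 with $\delta=\delta_{m-1}$.

Now combine (4) and (5), using $\sqrt{f^2+f\tau}-f\ge\tau/2-\tau^2/8f$ and $0\le\langle1-q_W\rangle\le1$. For $f\ge f_m$ we get
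$$
\mathbb E\langle1-q_W\rangle\le\delta_{m-1}+\frac{\tau}{4f_m}+\frac{K\varepsilon_m^2t_m}{\tau}.
$$
The choice $\tau=\sqrt{\varepsilon_m}\,f_m$ proves (14).

Finally let $W$ be the whole lattice, so that $\Delta=\mathbb E\langle|Q^{11}|^2-|Q^{12}|^2\rangle$. Since $|ss^{\mathsf T}-s's'^{\mathsf T}|^2\le4|s-s'|^2$, interpolation with (3) gives $F(\phi,C_W+t_n|Q|^2)\le F(\phi,C_W+4t_nq)$. Subtract $F(\phi,C_W)$ from both sides. Apply (4) with $D=|Q|^2$ and $f=\tau=t_n$ on the left, and (5) with $f=0$ and $\tau=4t_n$ on the right. The result is
$$
(\sqrt2-1)\Delta\le2\delta_{n-1}+K\varepsilon_n^2\le K\sum_{m=1}^nt_m^{-1/100},
$$
which is (2). ∎

Freezing alone does not give chiral order, since the frozen structure could be coplanar. We next exclude this. Let $\kappa=(3N)^{-1}\sum_{i\mu}\chi_{i\mu}^2$.

**Lemma 2.** *Let $3/2<\sigma\le3$, $T\le\lambda$ and $0\le y\le\lambda$. For the Hamiltonian $\mathcal H+y\sum_{i\mu}\chi_{i\mu}^2$, one has $[\langle\kappa\rangle]\ge\kappa_0$.*

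*Proof.* Take six consecutive sites along an axis, labeled $1,\dots,6$, and let $\chi$ be the chirality of the first three. Let $\vec e_1,\dots,\vec e_6$ be unit vectors along the six vertex axes of an icosahedron. They satisfy $\vec e_i\cdot\vec e_j=\pm1/\sqrt5$ for $i\ne j$, and $\sum_i\vec e_i\vec e_i^{\,\mathsf T}=2\cdot1$. Consider
$$
\Phi=\sum_{i<j\le6}(\vec e_i\cdot\vec e_j)\,\vec S_i\cdot\vec S_j .
$$
The matrix $(\vec e_i\cdot\vec e_j)$ is twice a rank-three projection. Hence $\Phi\le3$, with equality exactly when $\vec S_i=O\vec e_i$ for some matrix $O$. The six matrices $\vec e_i\vec e_i^{\,\mathsf T}$ have mutual inner products $1/5$, so they form a basis of the symmetric matrices. The conditions $|\vec S_i|=1$ then force $O$ to be orthogonal.

At a maximizer, the Gram determinant gives $\chi^2=2/5\pm2\cdot5^{-3/2}>1/5$. By compactness there is a numerical constant $a>0$ such that $\chi^2\le1/10$ implies $\Phi\le3-2a$. Let $a'>0$ be the normalized volume of $\{\Phi\ge3-a\}$.

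To control the surroundings, let $\rho$ be the marginal density of the six spins, relative to normalized volume, when their 15 mutual couplings are set to zero. The variable $Y=-T\ln\min\rho$ is nonnegative and independent of these couplings. Let $\vec h_i$ be the field on spin $i$ due to $H$ and to the exchange with the outside spins. Write $\rho$ as a ratio of averages in the full Gibbs measure and apply Jensen's inequality. Since at most 54 chiral terms involve the six sites,
$$
Y\le2\sum_{i\le6}\langle|\vec h_i|\rangle+2\sum_{i<j\le6}|J_{ij}|+54\lambda .
$$
By translation invariance,
$$
\Big[\Big\langle\Big|\sum_jJ_{ij}\vec S_j\Big|\Big\rangle\Big]\le\frac3N\Big[\max_{\eta,\eta'\in\{\pm1\}^N}\sum_{i,j}J_{ij}\eta_i\eta'_j\Big]\le K(J+\lambda).
$$
The last step holds because the Gaussian part is a maximum of $4^N$ centered Gaussians, each of variance at most $K\lambda^2N$. By Markov's inequality, $Y\le Y_0\equiv K(J+\lambda+|H|)$ with probability at least $1/2$.

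Put $J_*=(Y_0+30\lambda+\lambda\ln(2/a'))/a$. Consider the event that $|J_{ij}-J_*\vec e_i\cdot\vec e_j|\le\lambda$ for all 15 pairs. It is independent of $Y$ and has probability at least $\exp\{-K(1+(J_*^2+J^2)/\lambda^2)\}$. When it occurs and $Y\le Y_0$, the Gibbs probability of $\chi^2\le1/10$ is at most
$$
\frac{e^{\beta(J_*(3-2a)+15\lambda)}}{a'\,e^{-\beta Y_0}\,e^{\beta(J_*(3-a)-15\lambda)}}\le\frac12 .
$$
Then $\langle\chi^2\rangle\ge1/20$, and averaging proves the lemma. ∎

*Proof of Theorem 1.* (a) For two replicas put
$$
d^2=\frac1{N^2}\sum_{i,j}\big(\vec S^{(1)}_i\cdot\vec S^{(1)}_j-\vec S^{(2)}_i\cdot\vec S^{(2)}_j\big)^2,\qquad\text{so that}\quad[\langle d^2\rangle]=2\Delta .
$$
A product $\chi_{i\mu}\chi_{j\nu}$ is the determinant of the nine scalar products between the two triples of spins. On $3\times3$ matrices with entries in $[-1,1]$, the determinant is 6-Lipschitz for $|\cdot|$. Therefore
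$$
(\kappa^{(1)})^2+(\kappa^{(2)})^2-2q_\chi^2=\frac1{(3N)^2}\sum_{i\mu,j\nu}\big(\chi^{(1)}_{i\mu}\chi^{(1)}_{j\nu}-\chi^{(2)}_{i\mu}\chi^{(2)}_{j\nu}\big)^2\le324\,d^2. \tag{15}
$$
With Lemma 2, this gives $[\langle q_\chi^2\rangle]\ge\kappa_0^2-324\Delta$.

For a unit vector $\vec e$, expanding the triple product along $\vec e$ gives $\chi^2\le3\sum(\vec S\cdot\vec e)^2$, where the sum is over the three spins. With $W$ the whole lattice, all eigenvalues of $Q^{11}$ are thus at least $\kappa^{(1)}/9$. Moreover $\|Q^{12}(Q^{12})^{\mathsf T}-(Q^{11})^2\|\le d$. So the squared singular values of $Q^{12}$ are at least $(\kappa^{(1)}/9)^2-d$.

The $xy$ plane contains a unit vector whose image under $Q^{12}$ has no $z$ component. Hence $q_T^2$ obeys the same lower bound, and $[\langle q_T^2\rangle]\ge\kappa_0^2/81-\sqrt{2\Delta}$. Theorem 2 now gives (a).

(b) Let $Z_y$ be the partition function in Lemma 2. Integrating the lemma over $y$ gives $[\ln(Z_0/Z_\lambda)]\ge3\beta\lambda N\kappa_0$. By the Efron–Stein inequality, each $\ln Z_y$ has variance $O(N)$. The Gibbs probability of $\kappa\le\kappa_0/2$ is at most $e^{3\beta\lambda N\kappa_0/2}Z_\lambda/Z_0$, so it tends to zero in probability. If both replicas have $\kappa>\kappa_0/2$ while $|q_\chi|\le\kappa_0/4$, the left side of (15) is at least $3\kappa_0^2/8$. Markov's inequality and (2) give (b).

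(c) High-temperature clustering of this kind goes back to Fröhlich and Zegarlinski [16]. We include a short argument that is uniform in $H$. Let $O_i$ be $\chi_{i\mu}$ or $S_{i\mu}$, with $\mu$ fixed. For an observable $\psi$, let $c(\psi)\in\mathbb R^N$ have components $N^{-1/2}(\langle\psi O_i\rangle-\langle\psi\rangle\langle O_i\rangle)$.

Let $a_n$ be the supremum of $[|c(\psi)|^2]^{1/2}$ over nonrandom $|\psi|\le1$ depending on at most $n$ spins, over fixed nearest-neighbor values $|J^0_{ij}|\le J$, and over deletions of Gaussian bonds. Then $a_0=0$ and $a_n\le1$. For a constant $M>1$, put $A=\sup_nM^{-n}a_n$.

Take a site $x$ on which $\psi$ depends. Let the subscript 0 denote removal of all bonds at $x$, and let $w$ be their Boltzmann factor. Then
$$
c(\psi)=\big(c_0(\psi w)-\langle\psi\rangle c_0(w)\big)/\langle w\rangle_0. \tag{16}
$$
Write $X_j=\vec S_x\cdot\vec S_j$, $\gamma_j=\beta\lambda r_{xj}^{-\sigma}$ and $u_j=\exp(\beta J^0_{xj}X_j+\gamma_j^2X_j^2/2)-1$. For $T$ above a sufficiently large multiple of $J+\lambda$, each of $\beta J$, $\sum_j\gamma_j^2$ and $\sum_j\sup|u_j|$ is at most $M^{-2}$.

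Let $\mathbb E_x$ average over the $g_{xj}$. Jensen's inequality gives $\mathbb E_x\langle w\rangle_0^{-4}\le K$. Expand $w$ in the orthonormal Hermite polynomials $h_\alpha$ of these variables, where $\alpha$ is a multi-index. Hypercontractivity [17] states that $\|\sum_\alpha c_\alpha h_\alpha\|_{L^4}^2\le\sum_\alpha3^{|\alpha|}|c_\alpha|^2$. It gives
$$
\big(\mathbb E_x|c_0(\psi w)|^4\big)^{1/2}\le\sum_\alpha\frac{(3\gamma^2)^\alpha}{\alpha!}\Big|c_0\Big(\psi X^\alpha\prod_j(1+u_j)\Big)\Big|^2 .
$$

Expand the product, and average each term over the now independent spin $\vec S_x$. This affects at most three components of $c_0$. A term with $r$ factors $u_j$ then depends on at most $n-1+|\alpha|+r$ spins. So the $c_0$ on the right has root mean square at most $e\,M^{n-1+|\alpha|}(A+4N^{-1/2})$. The same holds with $\psi$ replaced by 1.

Summing over $\alpha$ and using the Cauchy–Schwarz inequality in (16), we obtain
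$$
a_n\le K_1M^{n-1}(A+4N^{-1/2}),
$$
where $K_1\ge1$ is independent of $M$. The choice $M=2K_1$ gives $A\le4N^{-1/2}$. Since the relevant one-point averages vanish, $[\langle q_\chi^2\rangle]$ and $[\langle q_T^2\rangle]$ are at most $K/N$. ∎

Finally, we discuss the phase diagram. Theorem 1 establishes for the model (1) the central conclusion of Ref. [4], that chiral-glass order survives a uniform field in the thermodynamic limit. It also shows that the ordered region of this model has no terminal field. The lower bound on $T_{\rm CG}(H)$ uses rare strong couplings and is far too small for comparison with experiment.

Two further consequences bear on the picture of Ref. [4]. First, a phase with chiral order and disordered transverse spins, if the model (1) has one, cannot extend down to $T=0$. Second, any central peak in the distribution of $q_\chi$ must lose its weight as $T\to0$. The theorems do not decide whether the two orders set in at the same temperature. They also leave open the critical exponents, the existence of RSB, and the case $\lambda=0$.

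In canonical SG such as AuFe and CuMn the exchange decays as $r^{-3}$, which is the endpoint of our range. For the model (1) with $\sigma=3$, Eq. (2), Lemma 2 and Eq. (15) still give $[\langle q_\chi^2\rangle]\ge\kappa_0^2/2$ for $T\le\lambda$ and all sizes with
$$
\ln L\le K^{-1}\kappa_0^2(\lambda/T)^{1/50}.
$$
In any field, chiral-glass correlations therefore extend over a length that grows faster than every power of $1/T$. The freezing bound (2) also remains valid when an independent random anisotropy of any strength is added.

---

[1] D. Petit, L. Fruchter and I. A. Campbell, Phys. Rev. Lett. **83**, 5130 (1999).

[2] M. Gabay and G. Toulouse, Phys. Rev. Lett. **47**, 201 (1981).

[3] H. Kawamura, Phys. Rev. Lett. **68**, 3785 (1992).

[4] H. Kawamura and D. Imagawa, arXiv:cond-mat/0106097; see also the longer account, arXiv:cond-mat/0110219.

[5] L. W. Lee and A. P. Young, Phys. Rev. Lett. **90**, 227203 (2003); T. Ogawa, K. Uematsu and H. Kawamura, arXiv:1912.02502.

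[6] D. X. Viet and H. Kawamura, arXiv:1004.3170; A. Sharma and A. P. Young, arXiv:1103.3297.

[7] S. Franz, G. Parisi and F. Ricci-Tersenghi, arXiv:2612.47081, and Refs. 33 and 34 therein; see also *Phase transitions in 1D spin glass models with power law interactions with and without a random field*, arXiv:2612.43423.

[8] E. Marinari, J.-C. Mourrat and G. Parisi, arXiv:2612.39737.

[9] P. M. Aronow, P. Lopatto, E. Marinari and G. Parisi, arXiv:2612.47098.

[10] F. Guerra, Commun. Math. Phys. **233**, 1 (2003).

[11] J. Barbier and N. Macris, Probab. Theory Relat. Fields **174**, 1133 (2019).

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 4.1.

[13] R. T. Powers and E. Størmer, Commun. Math. Phys. **16**, 1 (1970).

[14] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, 2013), Theorem 2.9.

[15] F. J. Dyson, Commun. Math. Phys. **12**, 91 (1969).

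[16] J. Fröhlich and B. Zegarlinski, Commun. Math. Phys. **110**, 121 (1987).

[17] E. Nelson, J. Funct. Anal. **12**, 211 (1973).
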